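\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{tthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cf}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title{Stable Subspaces of L\'evy Functionals and Compact Groups}
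\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumgartner and Geiss showed that the functionals of a L\'evy process that are invariant under a group of dyadic permutations form a subspace which is stable under Borel functions and compatible with It\^o's chaos expansion. They also showed that local ergodicity of the group simplifies the kernels. We replace local ergodicity by a necessary and sufficient condition, valid for all groups of measure preserving maps. We then prove a converse, which describes all stable subspaces compatible with the chaos expansion. In the absence of a Brownian part, each of them consists of the invariants of a unique compact group acting on a unique factor of the jump measure. In general there is one further, purely Brownian, ingredient, which is described by Laplacian algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

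Let $X=(X_t)_{t\in[0,1]}$ be a non-deterministic real L\'evy process with Brownian part $\sigma W$, jump measure $N$ and L\'evy measure $\nu$. Put $Z:=(0,1]\times\R$ and $\mm:=\lambda\otimes\mu$, where $\lambda$ is Lebesgue measure and $\mathrm d\mu=\sigma^2\mathrm d\delta_0+x^2\mathrm d\nu$. By It\^o's theorem \cite{Ito},
\[ L_2(\cF^X)=\bigoplus_{n=0}^\infty\cH_n,\qquad \cH_n=I_n\big(L_2(\mm^{\otimes n})\big). \]
Baumgartner and Geiss \cite{BG} asked for closed subspaces $\bH\subseteq L_2(\cF^X)$ on which this expansion becomes simpler but survives non-linear operations, such as those in a Picard iteration. We use their conditions in the following form, with $\bH_n:=\bH\cap\cH_n$.
\begin{enumerate}
\item[(S)] $\varphi(F_1,\dots,F_k)\in\bH$ for all $F_1,\dots,F_k\in\bH$ and all bounded Borel functions $\varphi$. Equivalently, $\bH=L_2(\cA)$ for a $\sigma$-algebra $\cA$.
\item[(C1)] $\bH=\bigoplus_n\bH_n$.
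\item[(C2)] (S) and (C1) hold, and $\bH_n=I_n(L_2(Z^n,\cA_n,\mm^{\otimes n}))$. Here the $\sigma$-algebras $\cA_n$ are invariant under permutations of the coordinates, and $\mm$ is $\sigma$-finite on $\cA_1$.
\item[(C3)] (C2) holds with $\cA_n=\cA_1^{\otimes n}$.
\item[(G)] $\bH=L_2(\sigma(\bH_1))$.
\end{enumerate}
The two side conditions in (C2) are not written out in \cite{BG}. They hold for the invariant $\sigma$-algebras used there, and the second is automatic if $\E X_1^2<\infty$.

A measure preserving bijection $g$ of $(0,1]$ rearranges the increments of $X$. For a group $\G$ of such maps, let $\bH_\G$ be the space of invariant functionals. The main results of \cite{BG} concern groups of \emph{dyadic} permutations. For these, $\bH_\G$ satisfies (C2) \cite[Theorem 3.2]{BG}. If moreover disjoint sets $E_1,\dots,E_L$ are \emph{locally ergodic} for $\G$, then the kernels of every $F\in\bH_\G$ are constant in each time variable on each $E_l$. For the full groups of dyadic permutations of the $E_l$ one also gets (C3) and (G) \cite[Theorem 5.3]{BG}.

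Our first result removes the dyadic structure and gives the exact condition. Let $\cK_\G$ be the Kronecker $\sigma$-algebra of $\G$. It consists of the Borel sets $A\subseteq(0,1]$ for which $\{\cf_{g(A)}:g\in\G\}$ is relatively compact in $L_2((0,1])$.

\begin{tthm}\label{thm:groups}
Let $\G$ be any group of bi-measurable, measure preserving bijections of $(0,1]$.
\begin{enumerate}
\item $\bH_\G$ satisfies (C2).
\item For a $\sigma$-algebra $\cC\subseteq\cB((0,1])$ the following are equivalent:
\begin{enumerate}
\item Every $F\in\bH_\G$ has $(\cC\otimes\cB(\R))^{\otimes n}$-measurable kernels.
\item This holds for every $F\in\bH_\G\cap\cH_2$.
\item $\cK_\G\subseteq\cC$.
\item For every $h\in L_2((0,1])$ with $\E(h|\cC)=0$ there are $g_j\in\G$ such that $h\circ g_j\to0$ weakly.
\end{enumerate}
\item For $\bH_\G$, each of (C3) and (G) holds if and only if every set in $\cK_\G$ is $\G$-invariant.
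\end{enumerate}
\end{tthm}

The conclusion drawn from local ergodicity in \cite{BG} is (a) for the $\sigma$-algebra generated by $E_1,\dots,E_L$ and the Borel subsets of the complement of their union. Section \ref{sec:examples} shows that (a) can hold, with $\cC$ trivial, for a dyadic group without any locally ergodic set, and for a group with one generator.

Theorem \ref{thm:groups} starts from a group. The conditions above do not mention one, so it is natural to ask for \emph{all} subspaces that satisfy them. This is the main subject of the paper.

A \emph{factor} of a measure $m$ is a subspace $V=L_2(S,\cB,m)$ of $L_2(m)$, where $\cB$ is a $\sigma$-algebra of measurable subsets of a set $S$ on which $m$ is $\sigma$-finite. We call $S$ the support of $V$. An \emph{automorphism} of $V$ is an orthogonal operator on $V$ that permutes the indicator functions in $V$. For a group $K$ of automorphisms we put
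\[ \bH(V,K):=\bigoplus_{n=0}^\infty I_n\big((V^{\odot n})^K\big), \]
where $(V^{\odot n})^K$ is the space of symmetric $f\in V^{\otimes n}$ with $u^{\otimes n}f=f$ for all $u\in K$.

\begin{tthm}\label{thm:C2}
A closed subspace $\bH$ satisfies (C2) if and only if $\bH=\bH(V,K)$, where $V=L_2(Z,\cB,\mm)$ is a factor, $K$ is a compact group of automorphisms of $V$, and the jump size $(t,x)\mapsto x$ is $\cB$-measurable and $K$-invariant. The pair $(V,K)$ is unique. Each of (C3) and (G) holds if and only if $K$ is trivial.
\end{tthm}

The next theorem assumes only (S) and (C1). Let $R^W_t$ be the Ornstein--Uhlenbeck semigroup of $W$. Let $I_n^N$ be the multiple integral with respect to the compensated jump measure, whose kernels may take values in $L_2(\cF^W)$. If $\sigma=0$, then $\cF^W$ is trivial.

\begin{tthm}\label{thm:C1}
A closed subspace $\bH$ satisfies (S) and (C1) if and only if
\[ \bH=\bigoplus_{n=0}^\infty I_n^N\Big(\big(L_2(\cD)\otimes V^{\odot n}\big)^K\Big), \]
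with $u\in K$ acting by $\rho(u)\otimes u^{\otimes n}$, where
\begin{enumerate}
\item $V$ is a factor of $\lambda\otimes\nu$, and $K$ is a compact group of automorphisms of $V$;
\item $\cD\subseteq\cF^W$ is a $\sigma$-algebra such that $L_2(\cD)$ is invariant under all $R_t^W$;
\item $\rho$ is a continuous action of $K$ by automorphisms of $L_2(\cD)$ that commute with all $R_t^W$.
\end{enumerate}
The data $(V,K,\cD,\rho)$ are unique. In particular, for $\sigma=0$ the subspaces with (S) and (C1) are in bijection with the pairs $(V,K)$ in (1).
\end{tthm}

So on the jump part, stability and compatibility with the chaos expansion always come from a symmetry. On the Brownian part they need not (Example \ref{ex:clifford}). Proposition \ref{prop:brownian} shows that the $\sigma$-algebras in (2) are exactly those generated by increasing sequences of Laplacian algebras. Mendes and Radeschi \cite{MR1,MR2} identified these algebras with the manifold submetries of round spheres. We do not list these submetries, which is a separate problem in geometry.

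\medskip
\noindent{\bf Earlier work.}
Theorem \ref{thm:groups} uses the classical splitting of a representation into a compact and a weakly mixing part, see \cite{BR}. Arguments of this type on chaos spaces go back to It\^o \cite{Ito} and Segal \cite{Segal}. The construction of $\sigma$-algebras from a factor and a compact group is familiar for Gaussian dynamical systems \cite{LPT}, and for trivial $K$ it gives the Poissonian factors of \cite{PR}. The new content of Theorems \ref{thm:C2} and \ref{thm:C1} is that there are no other examples.

Both rest on Theorem \ref{thm:tower}, a measure theoretic relative of Krasner's correspondence between permutation groups and families of relations \cite{Krasner}. The closest result we know is due to Lov\'asz and Szegedy \cite{LS}. They proved that the automorphism group of a graphon is compact (see also \cite{VH}) and characterized its orbits on tuples. We borrow from them the passage to a compact model on which the eigenfunctions of a kernel are continuous. Both \cite{Krasner} and \cite{LS} work with labelled points, whereas a chaos expansion provides only symmetrized kernels. This matters: on the subsets of a finite set there are algebras with similar closure properties that come from no group \cite{Buch}. We recover the labels from the multiplicities of repeated points.

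\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec:prelim} collects the formulas we need. Section \ref{sec:factors} treats the spaces $\bH(V,K)$, and Section \ref{sec:groups} proves Theorem \ref{thm:groups}. The compact group is constructed in Section \ref{sec:towers}, in an abstract setting. Theorems \ref{thm:C2} and \ref{thm:C1} are derived in Section \ref{sec:stable}. Section \ref{sec:examples} contains examples and the description of the Brownian part.

\medskip
\noindent{\bf Some notation.}
Sets, functions and $\sigma$-algebras are taken modulo null sets, and all $L_2$-spaces are separable. Groups of operators carry the strong topology, and $\mathrm du$ denotes normalized Haar measure. The symmetrized tensor product is written $\hot$. We use freely that a closed subspace of $L_2$ of a finite measure which contains $1$ and is stable under $f\mapsto|f|$ is the $L_2$-space of a $\sigma$-algebra.

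\section{Preliminaries for L\'evy processes}\label{sec:prelim}

We use two normalizations $(m,\theta)$ of the multiple integrals. \emph{It\^o's normalization} is $m=\mm$ and $\theta(t,x)=x$. The \emph{Poisson normalization} is $m=\lambda\otimes(\sigma^2\delta_0+\nu)$ and $\theta(t,x)=\cf_{\{x\ne0\}}$. In both cases $I_n$ is the multiple integral built from
\[ I_1(h)=\sigma\int h(t,0)\dd W_t+\int\theta h\dd\widetilde N,\qquad h\in L_2(m), \]
and $\E I_n(f)^2=n!\|f\|^2$ for $f\in L_2(m)^{\odot n}$. The spaces $\cH_n$ do not depend on the normalization. Kernels are always taken symmetric.

The following facts are found in \cite[Chapter 1]{Nualart} for $W$ and in \cite{Last} for $N$. They combine by independence. For $h\in L_2(m)$,
\begin{equation}\label{eq:exp}
e^{iI_1(h)}=c_h\sum_{n=0}^\infty\frac{I_n(e_h^{\otimes n})}{n!},\qquad e_h:=\frac{e^{i\theta h}-1}{\theta},\quad c_h:=\exp\int\frac{e^{i\theta h}-1-i\theta h}{\theta^2}\dd m.
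\end{equation}
The two quotients are read as $ih$ and $-h^2/2$ where $\theta=0$. If $\theta h$ is bounded and $f\in L_2(m)^{\odot n}$, then
\begin{equation}\label{eq:prod}
I_1(h)I_n(f)=I_{n+1}(h\hot f)+I_n\Big(f\sum_{i=1}^n(\theta h)(z_i)\Big)+nI_{n-1}\Big(\int h(z)f(z,\cdot)\dd m(z)\Big).
\end{equation}

Let $Y$ have finite $\lambda\otimes\nu$-measure and let $f$ be a kernel supported on $Y^n$. Write $\Sigma_n(f)$ for the sum of $f$ over all ordered $n$-tuples of distinct atoms of $N$, and let $D$ integrate one variable against $\lambda\otimes\nu$. Then \cite[(3.1)]{Last} and binomial inversion give
\begin{equation}\label{eq:path}
I_n^N(f)=\sum_{j=0}^n(-1)^{n-j}\binom nj\Sigma_j(D^{n-j}f),\qquad \Sigma_n(f)=\sum_{j=0}^n\binom nj I_j^N(D^{n-j}f).
\end{equation}
Formulas \eqref{eq:prod} and \eqref{eq:path} for $I_n^N$ extend to kernels with values in $L_2(\cF^W)$ by tensoring with the identity.

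Finally, let $R_t$ act on $\cH_n$ by $e^{-nt}$. Then $R_t=R_t^W\otimes R_t^N$ on $L_2(\cF^W)\otimes L_2(\cF^N)$, and by Mehler's formula $R_t$ preserves bounded random variables. Condition (C1) holds if and only if $\bH$ is invariant under all $R_t$.

\section{Factors and their automorphisms}\label{sec:factors}

An automorphism $u$ of $V=L_2(S,\cB,m)$ satisfies $\langle u\cf_A,u\cf_B\rangle=m(A\cap B)$, so it comes from an automorphism of the measure algebra. It therefore extends to all $\cB$-measurable functions on $S$ and commutes with Borel operations on them.

\begin{prop}\label{prop:direct}
Let $V=L_2(S,\cB,m)$ be a factor such that $\theta|_S$ is $\cB$-measurable, and put $\cF_V:=\sigma(I_1(h):h\in V)$. Then
\[ L_2(\cF_V)=\bigoplus_n I_n(V^{\odot n}). \]
If $u$ is an automorphism of $V$ fixing $\theta$, then $T_uI_n(f):=I_n(u^{\otimes n}f)$ defines an automorphism of $L_2(\cF_V)$. Hence $\bH(V,K)$ satisfies (S) and (C1) for every group $K$ of such automorphisms.
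\end{prop}

\begin{proof}
The variables $e^{iI_1(h)}$, $h\in V$, are total in the complexification of $L_2(\cF_V)$. The real and imaginary parts of $e_h$ lie in $V$, so \eqref{eq:exp} gives the inclusion $\subseteq$. The $h\in V$ with bounded $\theta h$ are dense in $V$. For these, \eqref{eq:prod} and induction on $n$ show that $I_{n+1}(h\hot f)$ is $\cF_V$-measurable for all $f\in V^{\odot n}$. This gives $\supseteq$.

We have $c_{uh}=c_h$ and $e_{uh}=ue_h$. By the first identity, the families $(I_1(h))_{h\in V}$ and $(I_1(uh))_{h\in V}$ have the same law. Both generate $\cF_V$, so an automorphism of $L_2(\cF_V)$ maps the first to the second. By the second identity and \eqref{eq:exp}, it agrees with $T_u$ on all $e^{iI_1(h)}$, and hence everywhere. The space $\bH(V,K)$ is the fixed space of the $T_u$, $u\in K$, so it satisfies (S). Condition (C1) is clear.
\end{proof}

The next lemma contains all our uniqueness statements.

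\begin{lemma}\label{lem:unique}
Let $K$ be a compact group of automorphisms of a factor $V$ with support $S$.
\begin{enumerate}
\item $S$ is an increasing union of $K$-invariant sets of finite measure.
\item $V$ is the smallest closed subspace $V'$ with $(V^{\odot2})^K\subseteq V'\otimes V'$.
\item An automorphism of $V$ that fixes all elements of all $(V^{\odot n})^K$ belongs to $K$.
\item Let $\rho$ be a continuous orthogonal representation of $K$ on a Hilbert space $H$. For $F\in(H\otimes V^{\odot n})^K$ and $h\in V^{\odot n}$ put $[F,h]:=\int Fh\dd m^{\otimes n}\in H$. These vectors, with $n\ge0$, are total in $H$, and $\rho(u)[F,h]=[F,u^{\otimes n}h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose sets $B_j$ whose indicators are total in $V$. Put $h_0:=\sum_j\varepsilon_j\cf_{B_j}$, where $0<\varepsilon_{j+1}\le\varepsilon_j/3$ and the series converges in $V$. Then $h_0>0$ on $S$, and each $\cf_{B_j}$ is a function of $h_0$. So the identity is the only automorphism fixing $h_0$.

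(1) The function $\bar h:=\int uh_0\dd u\in V$ is invariant and positive on $S$. Take the sets $\{\bar h>1/k\}$.

(2) Let $V'$ be such a subspace, $w\perp V'$ and $h\in V$. Pairing $\int(uh)^{\otimes2}\dd u$ with $w\otimes w$ gives $\int\langle uh,w\rangle^2\dd u=0$. By continuity in $u$ we get $\langle h,w\rangle=0$.

(3) Let $v$ be such an automorphism. It fixes $\int(uh_0)^{\otimes n}\dd u$ for every $n$. Hence the images of Haar measure under $u\mapsto uh_0$ and $u\mapsto vuh_0$ have the same moments. Both have compact support, so they coincide by the Stone--Weierstrass theorem. Comparing supports gives $vh_0=uh_0$ for some $u\in K$, and therefore $v=u$.

(4) The identity follows from the invariance of $F$. For $\zeta\in H$ take $F:=\int\rho(u)\zeta\otimes(uh_0)^{\otimes n}\dd u$. Then
\[ [F,w^{\otimes n}]=\int\langle uh_0,w\rangle^n\rho(u)\zeta\dd u\qquad(w\in V). \]
By polarization, the functions $u\mapsto\langle uh_0,w\rangle^n$ span a unital algebra. It separates the points of $K$, so it is dense in $C(K)$. An approximate identity now shows that $\zeta$ lies in the closed span.
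\end{proof}

\begin{cor}\label{cor:C3}
Let $(V,K)$ be as in Theorem \ref{thm:C2}. Then $\bH(V,K)$ satisfies (C2) and determines $(V,K)$. Each of (C3) and (G) holds if and only if $K$ is trivial.
\end{cor}

\begin{proof}
For (C2), use Proposition \ref{prop:direct} and let $\cA_n$ consist of the $K$-invariant sets in $\cB^{\otimes n}$. By Lemma \ref{lem:unique}(1), $\mm$ is $\sigma$-finite on $\cA_1$. Uniqueness follows from parts (2) and (3) of that lemma.

The space $V^K=L_2(\cA_1)$ is a factor for which $\theta$ is measurable. Condition (C3) says that $\bH(V,K)=\bH(V^K,\{\mathrm{id}\})$. By Proposition \ref{prop:direct}, (G) says the same. By uniqueness, this equality holds exactly when $K$ is trivial.
\end{proof}

\section{Invariances under arbitrary groups}\label{sec:groups}

We use It\^o's normalization. For $g\in\G$ put $u_gh(t,x):=h(g^{-1}t,x)$. By definition, $\bH_\G$ is the fixed space of the operators $T_{u_g}$ on $L_2(\cF^X)$. For dyadic $g$ these are the operators of \cite{BG}, by Theorem 2.8 there.

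\begin{proof}[Proof of Theorem \ref{thm:groups}]
The functions in $L_2((0,1])$ with relatively compact orbit form a closed subspace that contains $1$ and is stable under $h\mapsto|h|$. It therefore equals $L_2(\cK_\G)$. Expanding in an orthonormal basis of $L_2(\mu)$, we see that the vectors in $L_2(\mm)$ with relatively compact orbit form the factor
\[ V:=L_2(\cK_\G)\otimes L_2(\mu)=L_2(Z,\cK_\G\otimes\cB(\R),\mm). \]
The closure $K$ of $\{u_g|_V:g\in\G\}$ is a compact group. Its elements are automorphisms fixing $x$, since this property passes to strong limits.

Let $f$ be an invariant kernel of order $n\ge1$. The operator
\[ w\mapsto\int f(\cdot,\tau)w(\tau)\dd\mm^{\otimes(n-1)}(\tau) \]
is compact and intertwines $u_g^{\otimes(n-1)}$ with $u_g$. So its range lies in $V$, and by symmetry $f\in V^{\odot n}$. It follows that
\begin{equation}\label{eq:kronecker}
\bH_\G=\bH(V,K).
\end{equation}
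Parts (1) and (3) now follow from Corollary \ref{cor:C3}. In part (2), (c)$\Rightarrow$(a) follows from \eqref{eq:kronecker}, and (a)$\Rightarrow$(b) is trivial. The implication (b)$\Rightarrow$(c) follows from Lemma \ref{lem:unique}(2) and $\mu\ne0$.

For (c)$\Leftrightarrow$(d), let $P$ be the projection onto $L_2(\cK_\G)$. It suffices to show that $Ph=0$ if and only if $h\circ g_j\to0$ weakly for some $g_j\in\G$. Given such $g_j$, the sequence $(Ph)\circ g_j=P(h\circ g_j)$ is weakly null and relatively compact. So it tends to zero in norm, and $Ph=0$.

Conversely, let $Ph=0$. The invariant symmetric functions on $(0,1]^2$ lie in $L_2(\cK_\G)^{\odot2}$, by the argument above. They are thus orthogonal to every $(h\circ g)^{\otimes2}$. The element of least norm in the closed convex hull of the $(h\circ g)^{\otimes2}$ is invariant, so it is zero. Pairing with $\sum_i2^{-i}e_i\otimes e_i$, for an orthonormal basis $(e_i)$, gives $\inf_g\sum_i2^{-i}\langle h\circ g,e_i\rangle^2=0$. This provides the sequence $(g_j)$.
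\end{proof}

\section{Towers of symmetric kernels}\label{sec:towers}

This section does not involve $X$. Let $(Z,m)$ be any $\sigma$-finite measure space and $(\Xi,\gamma)$ a probability space of parameters. Integration over $\Xi$ is denoted by $\E$, and the parameter is suppressed in the notation.

\begin{defin}
A \emph{tower} consists of closed subspaces $A_n\subseteq L_2(\gamma)\otimes L_2(m)^{\odot n}$, $n\ge0$, and sets $S_1\subseteq S_2\subseteq\cdots$ of finite measure with the following properties, where $A_n^k:=\cf_{S_k^n}A_n$.
\begin{enumerate}
\item[(T1)] $A_n^k\subseteq A_n$, and $\bigcup_kA_n^k$ is dense in $A_n$.
\item[(T2)] $A_n^k$ contains $\cf_{S_k^n}$ and is stable under $f\mapsto|f|$.
\item[(T3)] If $f\in A_n$, then $\cf_{S_k}\hot f\in A_{n+1}$ and, for $n\ge1$, $D_kf:=\int_{S_k}f(z,\cdot)\dd m(z)\in A_{n-1}$.
\item[(T4)] $\E A_n\subseteq A_n$.
\end{enumerate}
\end{defin}

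\begin{thm}\label{thm:tower}
For every tower there are a factor $V$ with support $S=\bigcup_kS_k$, a compact group $K$ of automorphisms of $V$, a sub-$\sigma$-algebra $\cD$ on $\Xi$, and a continuous action $\rho$ of $K$ by automorphisms of $L_2(\cD)$, such that
\[ A_n=\big(L_2(\cD)\otimes V^{\odot n}\big)^K\qquad\text{for all }n\ge0. \]
\end{thm}

\subsection{Reduction to a probability measure}

The case $m(S)=0$ is trivial. Otherwise put $S_0:=\emptyset$ and choose $c_k>0$ such that $m':=\sum_kc_k\cf_{S_k\setminus S_{k-1}}m$ is a probability measure. Let $A_n'$ be the closure of $\bigcup_kA_n^k$ in $L_2(\gamma\otimes m'^{\otimes n})$.

For $f\in A_n^k$ we have
\[ \cf_S\hot f=\lim_{l\to\infty}\cf_{S_l}\hot f,\qquad \int f(z,\cdot)\dd m'(z)=\sum_{l\le k}c_l(D_l-D_{l-1})f. \]
Hence $(A_n')$ is a tower over $(S,m')$ with all sets equal to $S$. Moreover $\cf_{S_k^n}A_n'=A_n^k$, because the two norms are equivalent on $S_k^n$.

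Suppose the theorem holds for $(A_n')$, with the factor $L_2(S,\cB,m')$. Since $\cf_{S_k}\in A_1'$, the sets $S_k$ belong to $\cB$ and are $K$-invariant. So $K$ also acts as a compact group of automorphisms on $V:=L_2(S,\cB,m)$, and
\[ A_n^k=\cf_{S_k^n}\big(L_2(\cD)\otimes V^{\odot n}\big)^K. \]
Letting $k\to\infty$ gives the theorem for $(A_n)$.

From now on we assume $m(Z)=1$ and $S_k=Z$, and we write $D$ for $D_k$. By (T2), the bounded elements of $A_n$ form a unital algebra $B_n$ that is dense in $A_n$. For a symmetric function $f$ of $p\le n$ variables put
\[ f^{[n]}(y_1,\dots,y_n):=\sum_{I\subseteq\{1,\dots,n\},\ |I|=p}f(y_I). \]
By (T3), $f\in B_p$ implies $f^{[n]}\in B_n$ and $Df\in B_{p-1}$.

\subsection{Contractions and a compact model}

Let $f$ and $g$ be symmetric in $p$ and $q$ variables, and let $0\le k\le j\le\min(p,q)$. We write $f\star_j^kg$ for the symmetrization of
\[ Z^{p-j}\times Z^{q-j}\times Z^{j-k}\ni(y,y',z)\mapsto\int_{Z^k}f(y,z,\tau)g(y',z,\tau)\dd m^{\otimes k}(\tau). \]

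\begin{lemma}\label{lem:contr}
If $f\in B_p$ and $g\in B_q$, then $f\star_j^kg\in B_{p+q-j-k}$.
\end{lemma}

\begin{proof}
For $s\ge\max(p,q)$ let $c_s(y_1,\dots,y_s):=\sum f(y_I)g(y_J)$, where the sum runs over $|I|=p$, $|J|=q$ with $I\cup J=\{1,\dots,s\}$. For $s\le p+q$ this is a positive multiple of $f\star^0_{p+q-s}g$. We have
\[ f^{[r]}g^{[r]}=\sum_{s=\max(p,q)}^rc_s^{[r]}, \]
so induction on $r$ gives $c_r\in B_r$. This settles $k=0$.

Now let $k<j$. Distinguishing the three types of variables gives
\[ (p+q-j-k)D(f\star_j^kg)=(p-j)(Df)\star_j^kg+(q-j)f\star_j^k(Dg)+(j-k)f\star_j^{k+1}g, \]
where terms with coefficient zero are omitted. Induction on $k$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:proj}
There are increasing orthogonal projections $\Pi_j$ of finite rank on $L_2(m)$, with kernels in $B_2$ and bounded functions as ranges, such that $\Pi_j^{\otimes n}A_n\subseteq A_n$ and $\Pi_j^{\otimes n}f\to f$ for all $f\in A_n$.
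\end{lemma}

\begin{proof}
Choose a sequence $f_r\in B_{n_r}$, $n_r\ge1$, that contains a dense subset of every $A_n$ with $n\ge1$. Put
\[ \kappa:=\sum_rc_r\,\E\big(f_r\star_{n_r-1}^{n_r-1}f_r\big)\in B_2, \]
where the $c_r>0$ are so small that the series converges uniformly. As an integral operator, $\kappa$ is Hilbert--Schmidt and positive semi-definite. If $\kappa h=0$, then $\int h(z)f(z,\cdot)\dd m(z)=0$ for all $f\in A_n$ and $n\ge1$. Let $\Pi_j$ be the spectral projection of $\kappa$ for $[1/j,\infty)$. By the previous sentence and symmetry, $\Pi_j^{\otimes n}f\to f$ for $f\in A_n$.

The operator powers $\kappa^{r+1}=\kappa\star_1^1\kappa^r$ lie in $A_2$. We have $\Pi_j=\kappa\chi(\kappa)$ for a function $\chi$ that is continuous on the spectrum. Approximating $\chi$ uniformly by polynomials approximates $\Pi_j$ in the Hilbert--Schmidt norm, so $\Pi_j\in A_2$. Since $\kappa$ is bounded, so are its eigenfunctions for non-zero eigenvalues. Hence $\Pi_j\in B_2$.

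Let $\Pi_j^{(i)}$ act on the $i$-th variable. Then $\sum_i\Pi_j^{(i)}f=n\,\Pi_j\star_1^1f$, so $\sum_i\Pi_j^{(i)}$ preserves $A_n$. This is a sum of $n$ commuting projections, and their product $\Pi_j^{\otimes n}$ is a polynomial in it.
\end{proof}

Let $(\phi_i)$ be an orthonormal system of eigenfunctions of $\kappa$ that spans the ranges of the $\Pi_j$. The map $\Phi:=(\phi_i)_i$ sends $Z$ into a countable product of compact intervals. Let $Q$ be the support of the image measure, and denote this measure again by $m$. Then $Q$ is compact and metrizable, and $m$ has full support. We identify $L_2(Q)$ with the factor
\[ V:=L_2(Z,\sigma(\Phi),m). \]
By Lemma \ref{lem:proj}, $A_n\subseteq L_2(\gamma)\otimes V^{\odot n}$.

Put $C_n:=A_n\cap C(Q^n)$. Let $\bC_n$ consist of the elements of $A_n$ that are finite sums $\sum_i\zeta_ic_i$ with $\zeta_i\in L_\infty(\gamma)$ and $c_i\in C(Q^n)$. Both are unital algebras, and $C_n$ is uniformly closed. Both families are stable under $D$, under $f\mapsto f^{[n]}$ and under contractions, and $\E\bC_n=C_n$. Since $\Pi_j^{\otimes n}B_n\subseteq\bC_n$, the algebra $\bC_n$ is dense in $A_n$.

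Summing over the $\phi_i$ in the range of $\Pi_j$, we obtain
\[ \delta_j(y,y'):=\sum_i(\phi_i(y)-\phi_i(y'))^2=\big(D(\Pi_j\cdot\Pi_j)\big)^{[2]}(y,y')-2\Pi_j(y,y'), \]
where the dot is the pointwise product. So $\delta_j\in C_2$. A uniformly convergent sum of the $\delta_j$ with positive weights gives a function $\delta\in C_2$ such that $\sqrt\delta$ is a metric for the topology of $Q$.

\subsection{Construction of the group}

We regard tuples up to order. For $y,y'\in Q^n$ write $y\sim y'$ if $f(y)=f(y')$ for all $f\in C_n$. The \emph{pattern} of a tuple is the unordered list of the multiplicities of its points.

For $a=(a_1,\dots,a_k)$ and a multi-index $M$, let $a^M\in Q^{|M|}$ list each $a_i$ exactly $M_i$ times. We call $M$ \emph{$L$-separated} if $M_k>L$ and $M_i-M_{i+1}>L$ for all $i<k$.

\begin{lemma}\label{lem:tuples}
\begin{enumerate}
\item Equivalent tuples have the same pattern.
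\item If $y\sim y'$ and $z\in Q$, then $(y,z)\sim(y',z')$ for some $z'\in Q$. The multiplicity of $z'$ in $y'$ equals that of $z$ in $y$, zero being allowed.
\item Let each of $a,b\in Q^k$ have distinct entries, let $M$ be $L$-separated, and let $|\alpha|=p\le L$. There is a $c\in C_{|M|-p}$ such that, for every symmetric function $f$ on $Q^p$, the function
\[ \Lambda f(y):=\sum_{|I|=p}f(y_I)c(y_{I^c}),\qquad y\in Q^{|M|}, \]
satisfies $\Lambda f(a^M)=f(a^\alpha)$ and $\Lambda f(b^M)=f(b^\alpha)$.
\end{enumerate}
\end{lemma}

Note that $\Lambda f$ is a multiple of $f\star_0^0c$. So $\Lambda$ maps $C_p$ into $C_{|M|}$ and $\bC_p$ into $\bC_{|M|}$.

\begin{proof}
(1) For $2\le p\le n$ and $t>0$ we have $f_t:=\exp(-t\delta^{[p]})\in C_p$. If $y$ has multiplicities $M_i$, then $f_t^{[n]}(y)\to\sum_i\binom{M_i}p$ as $t\to\infty$. These sums, together with $\sum_iM_i=n$, determine the pattern by descending induction on $p$.

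(2) Let the coordinates of $\Psi\colon Q^{n+1}\to[-1,1]^{\mathbb N}$ be a dense sequence in the unit ball of $C_{n+1}$. For continuous $\varphi$ we have $\varphi\circ\Psi\in C_{n+1}$, and hence $D(\varphi\circ\Psi)(y)=D(\varphi\circ\Psi)(y')$. So the images of $m$ under $\Psi(y,\cdot)$ and $\Psi(y',\cdot)$ coincide. Their supports are $\Psi(y,Q)$ and $\Psi(y',Q)$, which gives $z'$. Adding a point of multiplicity $r$ increases the number of coinciding pairs by $r$. So the last assertion follows from (1).

(3) For $|\beta|=p$ the entries of $M-\beta$ are positive and strictly decreasing. Thus different $\beta$ give different patterns. By (1), the algebra $C_{|M|-p}$ contains a function $c$ that equals $\prod_i\binom{M_i}{\alpha_i}^{-1}$ at $a^{M-\alpha}$ and $b^{M-\alpha}$, and vanishes at $a^{M-\beta}$ and $b^{M-\beta}$ for $\beta\ne\alpha$. Now use
\[ \Lambda f(a^M)=\sum_{|\beta|=p}\prod_i\binom{M_i}{\beta_i}f(a^\beta)c(a^{M-\beta}) \]
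and the same formula for $b$.
\end{proof}

Let $K$ be the set of maps $g\colon Q\to Q$ with $f(gy_1,\dots,gy_n)=f(y_1,\dots,y_n)$ for all $n$ and all $f\in C_n$. Such maps preserve $\delta$, and an isometry of a compact metric space into itself is onto. So $K$ is a closed subgroup of the compact isometry group of $(Q,\sqrt\delta)$.

\begin{prop}\label{prop:group}
The algebra $C_n$ consists of all symmetric $K$-invariant continuous functions on $Q^n$. The group $K$ preserves $m$, and $\Pi_j\to\mathrm{id}$ strongly on $L_2(Q)$.
\end{prop}

\begin{proof}
For the first claim, by the Stone--Weierstrass theorem, it suffices to show that $y\sim y'$ in $Q^n$ implies $y'=gy$ for some $g\in K$.

(a) Write $y=a^M$ with distinct $a_1,\dots,a_s$ and $M_1\ge\dots\ge M_s\ge1$. Extend $a$ to a dense sequence of distinct points, which is finite if $Q$ is, and put $M_i:=0$ for $i>s$. Fix $L\ge s$, let $k:=\min(L,\#Q)$, and put
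\[ M_i':=n+(k+1-i)(L+1),\qquad i=1,\dots,k. \]
This multi-index is $L$-separated, and its entries exceed $n$.

(b) We enlarge $y$ in stages $i=1,\dots,k$. In stage $i$ we add copies of $a_i$, one at a time, until its multiplicity is $M_i'$. Each time we add a matching point to the second tuple by Lemma \ref{lem:tuples}(2). We claim that all matching points of stage $i$ are one point $b_i\notin\{b_1,\dots,b_{i-1}\}$, which has multiplicity $M_i$ in $y'$.

Assume this for the earlier stages. The first matching point $b_i$ has multiplicity $M_i\le n$ just before it is added. It thus differs from $b_1,\dots,b_{i-1}$, whose multiplicities exceed $n$, and so it has multiplicity $M_i$ in $y'$. At each later step of the stage, $a_i$ has a multiplicity $r$ with $M_i<r<M_i'$. No other point of the first tuple has multiplicity $r$. By Lemma \ref{lem:tuples}(1), $b_i$ is then the only point of multiplicity $r$ in the second tuple, so it is the matching point again. This proves the claim.

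(c) Counting points gives $y'=b^M$ and $a^{M'}\sim b^{M'}$. Lemma \ref{lem:tuples}(3) then yields
\begin{equation}\label{eq:match}
f(a^\alpha)=\Lambda f(a^{M'})=\Lambda f(b^{M'})=f(b^\alpha)\qquad\text{for }f\in C_{|\alpha|},\ |\alpha|\le L.
\end{equation}
The points $b_i$ depend on $L$. Let $L\to\infty$ along a subsequence on which each $b_i$ converges. The limits still satisfy $y'=b^M$, and they satisfy $f(a^\alpha)=f(b^\alpha)$ for all finitely supported $\alpha$. Taking $f=\delta$, we see that $a_i\mapsto b_i$ extends to an isometry $g$ of $Q$. By continuity $g\in K$, and $gy=y'$.

(d) Let $\pi$ be a finite signed measure on $Q$ with $\iint f\dd\pi\dd\pi=0$ for all $f\in C_2$. Given $h\in C(Q)$, the function $f(y,z):=\int_Kh(gy)h(gz)\dd g$ lies in $C_2$ by the first claim. So $\int_K(\int h\circ g\dd\pi)^2\dd g=0$, and by continuity $\int h\dd\pi=0$. Thus $\pi=0$.

For $g\in K$ and $f\in C_2$ we have $\int f(y,gz)\dd m(z)=Df(g^{-1}y)=Df(y)$. So the observation applies to $\pi=m\circ g^{-1}-m$, and $K$ preserves $m$. It also applies to $\pi=wm$ whenever $w\in L_2(Q)$ is annihilated by all $\Pi_j$, because $f=\lim_j\Pi_j^{\otimes2}f$. This gives the last claim.
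\end{proof}

The map $g\mapsto(h\mapsto h\circ g^{-1})$ is continuous and injective. It identifies $K$ with a compact group of automorphisms of $V$.

\subsection{The action on the parameter}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $\cD$ be generated by the bounded random variables $f(y)$ with $f\in\bC_n$, $y\in Q^n$ and $n\ge0$.

(a) Let $\zeta=P(f_1(y^1),\dots,f_r(y^r))$ be a polynomial in such variables. Choose distinct points $a_1,\dots,a_k$ that include all entries of the $y^i$, a number $L$ that bounds their lengths, and an $L$-separated $M$. Apply Lemma \ref{lem:tuples}(3), with $b=a$, to each $y^i$, and substitute the resulting functions $\Lambda f_i$ into $P$. Since the functions $c$ are $K$-invariant, we obtain an $F\in\bC_{|M|}$ with
\begin{equation}\label{eq:F}
F(ga^M)=P(f_1(gy^1),\dots,f_r(gy^r))\qquad\text{for all }g\in K.
\end{equation}
The function $\E F\in C_{|M|}$ is $K$-invariant. Hence the bounded families $(f(y))_{f,y}$ and $(f(gy))_{f,y}$ have the same joint moments, and so the same law. Both generate $\cD$. There is therefore a unique automorphism $\rho(g)$ of $L_2(\cD)$ with
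\[ \rho(g)f(y)=f(gy). \]
The map $\rho$ is a homomorphism. It is strongly continuous, because $g\mapsto\rho(g)\zeta$ is continuous for the dense set of polynomials $\zeta$. By construction $\bC_n$, and hence $A_n$, is contained in $(L_2(\cD)\otimes V^{\odot n})^K$.

(b) Let $H\in(L_2(\cD)\otimes V^{\odot n})^K$ be orthogonal to $A_n$. We show that $H=0$. The projections $\Pi_j^{\otimes n}$ preserve $A_n$, commute with $K$ (as $\Pi_j\in C_2$), and converge to the identity. So we may replace $H$ by $\Pi_j^{\otimes n}H$. Then $H\colon Q^n\to L_2(\cD)$ is continuous, and $H(gy)=\rho(g)H(y)$ for all $g$ and $y$.

Fix $y\in Q^n$ and a polynomial $\zeta$ as in (a). Choose $a$, $L$ and $M$ so that, in addition, $y=a^\alpha$ with $|\alpha|\le L$. Let $F$ be as in \eqref{eq:F}, and let $c$ and $\Lambda$ belong to $\alpha$. With $r:=|M|-n$, Lemma \ref{lem:contr} gives
\[ \langle\Lambda H,F'\rangle=\binom{|M|}{n}\langle H,F'\star_r^rc\rangle=0\qquad\text{for all }F'\in\bC_{|M|}. \]
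The function $e:=\E(F\cdot\Lambda H)$ on $Q^{|M|}$ is continuous, symmetric and $K$-invariant. By Proposition \ref{prop:group} it lies in $C_{|M|}$. Taking $F'=eF$ gives $\int e^2\dd m^{\otimes|M|}=0$, so $e$ vanishes everywhere. In particular
\[ \E(\zeta H(y))=e(a^M)=0. \]
The polynomials $\zeta$ are dense in $L_2(\cD)$, so $H(y)=0$.
\end{proof}

\section{Stable subspaces for L\'evy processes}\label{sec:stable}

Let $\bH=L_2(\cA)$ satisfy (C1), and write $\bH_n=I_n(A_n)$ with closed spaces $A_n$ of symmetric kernels. We shall use two observations.
\begin{enumerate}
\item[(i)] If $h\in A_1$, then the real and imaginary parts of $e_h$ lie in $A_1$.
\item[(ii)] If $h\in A_1$, $\theta h$ is bounded and $f\in A_n$, then the three kernels on the right of \eqref{eq:prod} lie in $A_{n+1}$, $A_n$ and $A_{n-1}$, respectively.
\end{enumerate}
Indeed, the left-hand sides of \eqref{eq:exp} and \eqref{eq:prod} are $\cA$-measurable and square integrable, and $c_h\ne0$.

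\begin{proof}[Proof of Theorem \ref{thm:C2}]
We use It\^o's normalization. In view of Corollary \ref{cor:C3}, we only have to construct $(V,K)$ from (C2). The space $A_n$ consists of the symmetric functions in $L_2(\cA_n)$.

Let $B\in\cA_1$ have finite measure. By (i), the function $2s^{-2}\cf_B(1-\cos s\theta)/\theta$ is $\cA_1$-measurable for $s>0$, and it tends to $\theta\cf_B$ as $s\to0$. Hence $\theta$ is $\cA_1$-measurable. Choose sets $S_k\uparrow Z$ in $\cA_1$ of finite measure on which $\theta$ is bounded.

Observation (ii) with $h=\cf_{S_k}$ gives (T3). In particular $\cf_{S_k^n}\in A_n$, so $S_k^n\in\cA_n$, and (T1) and (T2) follow. Theorem \ref{thm:tower}, with a one-point space $\Xi$, yields $A_n=(V^{\odot n})^K$ with support $Z$. Since $\theta\cf_{S_k}\in A_1=V^K$ for all $k$, the function $\theta$ is $\cB$-measurable and $K$-invariant.
\end{proof}

For the rest of the section we use the Poisson normalization and assume only (S) and (C1). Put $Z_*:=\{\theta=1\}$. The first step is to detect, in the first chaos, the jumps on which $\bH$ depends.

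\begin{lemma}\label{lem:support}
There are sets $S_1\subseteq S_2\subseteq\dots\subseteq Z_*$ with $\cf_{S_k}\in A_1$ such that every $f\in A_n$ vanishes whenever one of its variables lies in $Z_*\setminus\bigcup_kS_k$.
\end{lemma}

\begin{proof}
Let $F=\sum_nI_n(f_n)\in\bH$ be bounded, and put
\[ w(z):=\sum_{n\ge1}e^{-2n}\,n\,n!\,\|f_n(z,\cdot)\|^2\in L_1(m). \]
For $s,t>0$ with $s+t=2$, the product $R_sF\cdot R_tF$ is bounded and belongs to $\bH$. So its first kernel $v_{s,t}$ lies in $A_1$.

Let $h\in L_2(m)$ be bounded. By \eqref{eq:prod} we have $\|I_1(h)I_n(f_n)\|\le C_h(n+1)\|I_n(f_n)\|$, so we may expand $\E[R_sF\cdot R_tF\cdot I_1(h)]$ term by term. Only chaoses whose orders differ by at most one contribute, and we get
\[ \langle v_{s,t},h\rangle=(e^{-s}+e^{-t})\sum_{n\ge0}e^{-2n}\,\E\big[I_n(f_n)I_{n+1}(f_{n+1})I_1(h)\big]+\int\theta wh\dd m. \]
The factor $e^{-s}+e^{-t}$ takes different values at $(1,1)$ and $(\frac12,\frac32)$. A linear combination of the two kernels therefore eliminates the first term, and $v:=\theta w\in A_1$.

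By (i), the bounded function $v':=2-\cos v-\cos(\sqrt2\,v)$ belongs to $A_1$. It is positive exactly where $v$ is. By (ii), the bounded elements of $A_1$ supported in $Z_*$ form an algebra. So $v'\chi(v')\in A_1$ for polynomials $\chi$, then for continuous $\chi$, and by dominated convergence $\cf_{\{v'>\varepsilon\}}\in A_1$ for every $\varepsilon>0$. The sets whose indicators lie in this algebra are closed under finite unions. By the definition of $w$, we have $f_n(z,\cdot)=0$ for $z\in Z_*\setminus\{v'>0\}$.

It remains to let $F$ run through a dense sequence of bounded elements of $\bH$, and $\varepsilon$ through $1,\frac12,\frac13,\dots$
\end{proof}

\begin{lemma}\label{lem:levytower}
The space $\bH$ is invariant under $R_t^W$, and $\bH=\bigoplus_nI_n^N(\bA_n)$, where $(\bA_n)$ and $(S_k)$ form a tower over $(Z_*,\lambda\otimes\nu)$ with parameter space $(\Omega,\cF^W,\mathbb P)$.
\end{lemma}

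\begin{proof}
(a) By (ii), multiplication by $\sum_i\cf_{S_k}(z_i)$ preserves $A_n$. Letting $k\to\infty$ and using Lemma \ref{lem:support}, we see that multiplication by $\sum_i\theta(z_i)$ does too. On kernels of order $n$, both $R_t^N$ and $R_t^W$ are polynomials in this operator. Hence both preserve $\bH$.

Invariance under $R_t^N$ gives $\bH=\bigoplus_nI_n^N(\bA_n)$ with closed subspaces $\bA_n\subseteq L_2(\cF^W)\otimes L_2(\lambda\otimes\nu)^{\odot n}$. Letting $t\to\infty$ in $R_t^W$ gives (T4).

Next, multiply $I_n^N(f)$, $f\in\bA_n$, by $I_1(\cf_{S_k})$ and use \eqref{eq:prod}. This gives (T3), and it shows that multiplication by $\sum_i\cf_{S_k}(z_i)$ preserves $\bA_n$. The function $\cf_{S_k^n}$ is a polynomial in this sum. Together with Lemma \ref{lem:support}, this gives (T1).

(b) For (T2), fix $k$ and put $Y:=S_k$. The variable $N(Y)$ is $\cA$-measurable. For an $L_2(\cF^W)$-valued kernel $f$ on $Y^n$ put
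\[ \Theta f:=\cf_{\{N(Y)=n\}}\,\Sigma_n(f)/n!. \]
This is $f$ evaluated at the atoms of $N$ in $Y$ if there are exactly $n$ of them, and zero otherwise. We have $\E[\Theta f\,\Theta f']=e^{-m(Y)}\langle f,f'\rangle/n!$. The space $\mathbf L:=\{f:\Theta f\in\bH\}$ is closed, contains $\cf_{Y^n}$, and is stable under $f\mapsto|f|$. So it suffices to prove $\mathbf L=\bA_n^k$.

If $f\in\bA_n^k$, then $\Sigma_n(f)\in\bH$ by the second formula in \eqref{eq:path} and (T3). Hence $f\in\mathbf L$.

Now let $f\in\mathbf L$ be orthogonal to $\bA_n^k$. The variable $\Theta f\in\bH$ depends only on $W$ and $N|_Y$. So its kernels are supported on powers of $Y$, and $\Theta f\in\bigoplus_jI_j^N(\bA_j^k)$. Let $g\in\bA_j^k$. The first formula in \eqref{eq:path} gives
\[ \cf_{\{N(Y)=n\}}I_j^N(g)=\Theta g', \]
where $g'$ is a linear combination of the functions $\cf_{Y^n}(D^{j-i}g)^{[n]}$ with $i\le\min(j,n)$. These lie in $\bA_n^k$ by (T1) and (T3). Therefore
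\[ \E[\Theta f\,I_j^N(g)]=\E[\Theta f\,\Theta g']=0. \]
This holds for all $j$ and $g$, so $\Theta f=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Suppose the data are given. By Proposition \ref{prop:direct} and independence, $\bH$ is the fixed space of the automorphisms $\rho(u)\otimes T_u$ of $L_2(\cD\vee\cF_V)$. This gives (S). These automorphisms commute with $R_t=R_t^W\otimes R_t^N$, which gives (C1).

Conversely, assume (S) and (C1). Lemma \ref{lem:levytower} and Theorem \ref{thm:tower} give $\bA_n=(L_2(\cD)\otimes V^{\odot n})^K$. For $F\in\bA_n$ we have $R_t^WF\in\bA_n$ and $R_t^W[F,h]=[R_t^WF,h]$. By Lemma \ref{lem:unique}(4), $R_t^W$ therefore preserves $L_2(\cD)$ and commutes with $\rho$.

For uniqueness, note that $\bH$ determines the spaces $\bA_n$. The deterministic elements of $\bA_n$ form the space $(V^{\odot n})^K$, and these spaces determine $(V,K)$ by Lemma \ref{lem:unique}(2) and (3). Part (4) of that lemma then determines $\cD$ and $\rho$.
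\end{proof}

\section{Examples and the Brownian part}\label{sec:examples}

\subsection{Groups of time changes}

If $\cK_\G$ is trivial, then \eqref{eq:kronecker} shows that $\bH_\G$ consists of all functionals whose kernels do not depend on time.

\begin{ex}
Write $t=\sum_i\epsilon_i2^{-i}$ in non-terminating binary form, and let $\G$ consist of the permutations of finitely many digits. This is a group of dyadic permutations. Let $g_j$ exchange the digits $1,\dots,j$ with the digits $j+1,\dots,2j$. Then $h\circ g_j\to0$ weakly for every $h$ of mean zero, as one checks first for functions of finitely many digits. By Theorem \ref{thm:groups}, all invariant functionals have time-independent kernels, and (C3) and (G) hold.

However, no set is locally ergodic for $\G$. Indeed, \cite[Definition 4.1]{BG} requires non-trivial elements with arbitrarily small support, while every $g\ne\mathrm{id}$ in $\G$ moves a set of measure at least $1/2$.
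\end{ex}

\begin{ex}
Let $\G$ be generated by one weakly mixing map. Then condition (d) holds with trivial $\cC$. So invariance under this one map is equivalent to invariance under all dyadic permutations. In contrast, finitely many dyadic permutations always generate a finite group.
\end{ex}

\begin{ex}
For the dyadic periodic shifts of \cite[Section 6.1]{BG}, $\cK_\G$ is the full Borel $\sigma$-algebra and $K$ is the circle group. Theorem \ref{thm:C2} shows that the failure of (C3) and (G) observed there is the only kind possible under (C2): it is always caused by a non-trivial compact group.
\end{ex}

\subsection{The Brownian $\sigma$-algebras}

Let $\sigma>0$. In this subsection $I_n$ refers to $W$. Let $U\subseteq L_2((0,1])$ have a finite orthonormal basis $e_1,\dots,e_d$, and put $y_i:=I_1(e_i)$. Following \cite{MR1}, a \emph{Laplacian algebra} over $U$ is a unital algebra of polynomials in $y_1,\dots,y_d$ that contains $r^2:=\sum_iy_i^2$ and is stable under $\Delta:=\sum_i\partial_i^2$.

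\begin{prop}\label{prop:brownian}
For $\cD\subseteq\cF^W$, the space $L_2(\cD)$ is invariant under all $R_t^W$ if and only if $\cD$ is generated by an increasing sequence of Laplacian algebras over finite-dimensional subspaces.
\end{prop}

\begin{proof}
Let $L_2(\cD)=\bigoplus_nI_n(A_n)$. The Gaussian product formula \cite[Chapter 1]{Nualart} reads
\[ I_p(f)I_q(g)=\sum_kk!\binom pk\binom qkI_{p+q-2k}(f\star_k^kg). \]
It shows that $f\star_k^kg\in A_{p+q-2k}$ for all $f\in A_p$ and $g\in A_q$. The proof of Lemma \ref{lem:proj} uses only these contractions. We repeat it with $f_r\in A_{n_r}$, letting the series for $\kappa$ converge in $L_2$ and dropping the statements on boundedness. This gives increasing projections $\Pi_j\in A_2$ with finite-dimensional ranges $U_j$, such that $\Pi_j^{\otimes n}$ preserves $A_n$ and tends to the identity on it.

Let $P_j$ be the algebra of $\cD$-measurable polynomials over $U_j$. It is spanned by the spaces $I_n(\Pi_j^{\otimes n}A_n)$, so $\bigcup_jP_j$ is dense in $L_2(\cD)$. It is Laplacian, because
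\[ r^2=I_2(\Pi_j)+\dim U_j,\qquad \Delta I_n(f)=n(n-1)I_{n-2}(f\star_2^2\Pi_j)\quad\text{for }f\in U_j^{\odot n}. \]

For the converse it suffices, by martingale convergence, to treat one Laplacian algebra $P$. We have
\[ \Delta(r^2p)-r^2\Delta p=2d\,p+4\sum_iy_i\partial_ip. \]
So $P$ is stable under the Ornstein--Uhlenbeck generator $\Delta-\sum_iy_i\partial_i$, and it contains the chaos components of its elements.

It remains to show that $P$ is dense in $L_2(\sigma(P))$. Let $\zeta\in L_2(\sigma(P))$ be orthogonal to $P$, and let $p\in P$. Then $\E[\zeta p\,r^{2k}]=0$ for all $k\ge0$, and $\E[|\zeta p|e^{r^2/8}]<\infty$. The signed measure $B\mapsto\E[\zeta p\,\cf_B(r^2)]$ thus has an exponential moment and vanishing moments, so it is zero. Hence $\E[\zeta p\,\cf_{\{r\le b\}}]=0$ for all $b>0$ and $p\in P$. On $\{r\le b\}$ the elements of $P$ are bounded, so they are dense in the $\sigma(P)$-measurable $L_2$-functions on this set. Therefore $\zeta=0$.
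\end{proof}

By \cite[Theorem A]{MR1} and \cite[Theorem F]{MR2}, the Laplacian algebras over $U$ correspond bijectively to the manifold submetries of the unit sphere of $U$. The last example shows that the $\sigma$-algebra $\cD$ cannot be dispensed with in Theorem \ref{thm:C1}.

\begin{ex}\label{ex:clifford}
For every $X$ with $\sigma>0$, the space $L_2(\sigma(W_1^2))$ satisfies (S) and (C1). It does not satisfy (C2), since $\bH_1=\{0\}$.

Orthogonal groups do not account for all examples either. Let $\Gamma_0,\dots,\Gamma_3$ be anticommuting symmetric involutions of $\R^{16}$, and put $q_i(y):=\langle\Gamma_iy,y\rangle$. Then
\[ \Delta q_i=0,\qquad\langle\nabla q_i,\nabla q_j\rangle=4\delta_{ij}r^2,\qquad\langle\nabla r^2,\nabla q_i\rangle=4q_i. \]
So $r^2,q_0,\dots,q_3$ generate a Laplacian algebra, and the corresponding space satisfies (S) and (C1). By the first theorem of Radeschi \cite{Rad}, the common level sets of the $q_i$ on the sphere are not the orbits of a group of orthogonal matrices.
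\end{ex}

\end{document}
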